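\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{THM}{Theorem}[section]
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{LEMMA}[THM]{Lemma}
\newtheorem{CLAIM}{Claim}

\newcommand{\pr}[1]{\mathbb{P}\left[ #1 \right]}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\gnd}{G_{n,d}}
\newcommand{\piper}{\pi_{\alpha}}
\newcommand{\td}{\operatorname{td}}
\newcommand{\lin}{\chi_{\mathrm{lin}}}

\title{The anagram-chromatic number of random regular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A vertex coloring of a graph is anagram-free if there is no path whose second half carries a permutation of the colors of its first half. Kam\v{c}ev, \L uczak and Sudakov showed that, for large $d$, the least number of colors in such a coloring of the random $d$-regular graph on $n$ vertices is $n-\Theta(n\log d/d)$.

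We determine the constant in this result: the number of colors needed is $n-(1+\sqrt2+o_d(1))\,n\log d/d$. The corresponding formula holds for growing degrees, for the binomial random graph, and for the treedepth and the linear chromatic number. We also show that roughly $n\log d/d$ colors can be saved in every large graph of maximum degree $d$, which answers a question of the same authors.
\end{abstract}

\section{Introduction}

In 1906 Thue~\cite{thue} constructed an infinite sequence on three symbols in which no block is immediately repeated. Erd\H os and Brown asked whether four symbols are enough if a block may not even be followed by a permutation of itself, and Ker\"anen~\cite{keranen} proved that they are. Alon, Grytczuk, Ha\l uszczak and Riordan~\cite{aghr} carried Thue's problem over to graphs, and proposed doing the same for its permutation variant.

Let $c$ be a coloring of the vertices of a graph $G$. We say that two vertex sets have \emph{the same coloring} if there is a color-preserving bijection between them. A path $v_1\dots v_{2k}$ is an \emph{anagram} if $\{v_1,\dots,v_k\}$ and $\{v_{k+1},\dots,v_{2k}\}$ have the same coloring, and $c$ is \emph{anagram-free} if $G$ has no such path. The \emph{anagram-chromatic number} $\piper(G)$ is the least number of colors in an anagram-free coloring of $G$. It was first studied by Kam\v{c}ev, \L uczak and Sudakov~\cite{kls} and by Wilson and Wood~\cite{ww}, who showed that it is not bounded in terms of the maximum degree. Later work showed that it is unbounded on graphs of pathwidth three~\cite{cdm}, and even on $2\times n$ grids~\cite{bcdm}.

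The main result of~\cite{kls} concerns the \emph{random regular graph} $\gnd$, a uniformly chosen $d$-regular graph on $n$ vertices, where $nd$ is even. An event holds \emph{with high probability} (whp) if its probability tends to $1$ as $n\to\infty$. It is proved in~\cite{kls} that for every sufficiently large constant $d$, whp
\begin{equation}\label{eq:kls}
\left(1-\frac{2\cdot10^5\log d}{d}\right)n\le \piper(\gnd)\le\left(1-\frac{\log d}{d}\right)n .
\end{equation}
The upper bound comes from using one color on a largest independent set and a new color on every other vertex. By a result of Frieze and \L uczak~\cite{fl}, this saves about $2n\log d/d$ colors. We know of no later improvement of these bounds.

Kam\v{c}ev, \L uczak and Sudakov also asked how many colors can be saved in the worst case, that is, for the order of magnitude of
\[
f(d)=1-\limsup_{n\to\infty}\ \max\{\piper(G)/n:\ |V(G)|=n,\ \Delta(G)\le d\}.
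\]
They placed it between $1/d$ and $O(\log d/d)$, and suggested that the upper bound could be lowered to $(\log d)^{1/2+o(1)}/d$. Our first observation is that it cannot, so that $f(d)=\Theta(\log d/d)$.

\begin{PROP}\label{prop:degree}
Let $\eps>0$, let $d$ be sufficiently large in terms of $\eps$, and let $n$ be sufficiently large in terms of $d$. Then every $n$-vertex graph $G$ of maximum degree at most $d$ satisfies $\piper(G)\le\left(1-(1-\eps)\frac{\log d}{d}\right)n$.
\end{PROP}

The coloring behind this bound uses one palette twice, on two sets with no edges between them. In a random graph it can be combined with the coloring from an independent set, and the combination is better than either. Our main result says that it is asymptotically optimal. This improves both sides of~\eqref{eq:kls}.

\begin{THM}\label{thm:main}
For every $\eps>0$ and every sufficiently large constant $d$, with high probability
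\[
\left(1-(1+\sqrt2+\eps)\frac{\log d}{d}\right)n\le \piper(\gnd)\le\left(1-(1+\sqrt2-\eps)\frac{\log d}{d}\right)n .
\]
\end{THM}

Our proof extends to growing degrees, to the binomial random graph $G(n,p)$, and to two related parameters. A coloring is \emph{centered} if on every connected subgraph some color appears exactly once. The least number of colors in a centered coloring is the \emph{treedepth} $\td(G)$. Imposing this condition only on paths gives the \emph{linear chromatic number} $\lin(G)$ of Kun, O'Brien, Pilipczuk and Sullivan~\cite{kops}. Every color appears an even number of times on an anagram, so $\piper(G)\le\lin(G)\le\td(G)$. For $G(n,p)$ with $np\to\infty$, a lower bound of $n-O(n/\sqrt{np})$ was proved by Perarnau and Serra~\cite{ps} for the treedepth, and by Eide and Pra\l at~\cite{ep} for the linear chromatic number.

\begin{THM}\label{thm:general}
For every $\eps>0$ there is a $d_0$ with the following property. Let $d=d(n)$ satisfy $d_0\le d<n$, put $p=d/n$, and suppose that
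\[
u=\frac{\log d}{-\log(1-p)}
\]
tends to infinity. If $G$ is either $\gnd$ or $G(n,p)$, then with high probability
\[
n-(1+\sqrt2+\eps)u\le\piper(G)\le\lin(G)\le\td(G)\le n-(1+\sqrt2-\eps)u .
\]
\end{THM}

The condition $u\to\infty$ only says that $1-p=n^{-o(1)}$. For constant $d$ we have $u=(1+o(1))\,n\log d/d$, so Theorem~\ref{thm:main} is a special case.

Section~\ref{sec:upper} describes the colorings which give our upper bounds. In Section~\ref{sec:lower} we prove a container theorem for graphs with an anagram-free coloring and deduce the matching lower bound. The last section lists some open problems.

All logarithms are natural. In the setting of Theorem~\ref{thm:general} we write
\[
\kappa=1+\sqrt2,\qquad L=\log d,\qquad q=-\log(1-p).
\]
Thus $u=L/q\le nL/d$, and $u\ge nL/(2d)$ if $p\le1/2$. We always assume that $\eps$ is small, that $d_0$ is large in terms of $\eps$, and that $n$ is large. We often identify a graph with its edge set. For disjoint vertex sets $X$ and $Y$, the bipartite subgraph of $G$ between them is $G[X,Y]$, and it has $e_G(X,Y)$ edges. The set of vertices outside $X$ with a neighbor in $X$ is $N_G(X)$.

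\section{Colorings from non-adjacent sets}\label{sec:upper}

\subsection{Graphs of bounded degree}

A \emph{sparse triple} in a graph consists of disjoint vertex sets $A$, $B$ and $I$ such that $|A|=|B|$, the set $I$ is independent, and there is no edge between $A$ and $B\cup I$. Its \emph{weight} is $|A|+|I|$.

\begin{LEMMA}\label{lem:triple}
If an $n$-vertex graph $G$ has a sparse triple of weight $k$, then $\td(G)\le n-k+1$.
\end{LEMMA}

\begin{proof}
Color $A$ with $|A|$ distinct colors, and use each of these colors once on $B$. Give all of $I$ one new color, and give each remaining vertex a color of its own. This takes at most $n-k+1$ colors.

A connected subgraph which contains a vertex outside $A\cup B\cup I$ has a unique color. Any other connected subgraph lies in $A$ or in $B\cup I$. If it meets $A$ or $B$, then each of its vertices in that set has a unique color. Otherwise it is a single vertex of $I$.
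\end{proof}

For Proposition~\ref{prop:degree} we take $I=\emptyset$. Pairs of sets with no edges between them are known as bi-holes, and their order of magnitude in bipartite graphs of bounded degree is known~\cite{assw}. We include the short argument that we need.

\begin{proof}[Proof of Proposition~\ref{prop:degree}]
Put each vertex into $A$ independently with probability $\sigma=(1-\eps/2)\log d/d$, and let $B=V(G)\setminus(A\cup N_G(A))$. For large $d$, each vertex lies in $B$ with probability at least $(1-\sigma)^{d+1}\ge d^{-1+\eps/4}\ge\sigma$. These events are independent for two vertices at distance more than two, so $|A|$ and $|B|$ both have variance $O(d^2n)$. By Chebyshev's inequality, for some outcome both sets have at least $(1-\eps)n\log d/d+1$ vertices. Trim them to the same size and apply Lemma~\ref{lem:triple}.
\end{proof}

\subsection{Sparse triples in random graphs}

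We look for a sparse triple with $|A|\approx u$ and $|I|\approx\sqrt2u$. We follow Frieze's treatment of the independence number~\cite{frieze}, in which a weak second moment bound is amplified by a martingale inequality.

\begin{LEMMA}\label{lem:binomial}
Under the assumptions of Theorem~\ref{thm:general}, whp $G(n,p)$ has a sparse triple of weight at least $(\kappa-5\eps)u$.
\end{LEMMA}

\begin{proof}
Let $a=\lfloor(1-\eps)u\rfloor$ and $s=2a+\lfloor\sqrt2a\rfloor\le4u$. Partition $[s]$ into sets $A_0,B_0,I_0$ with $|A_0|=|B_0|=a$. Let $F$ be the graph on $[s]$ formed by all pairs inside $I_0$ and all pairs between $A_0$ and $B_0\cup I_0$. We first check that
\begin{equation}\label{eq:balanced}
|F[T]|\le a|T|\qquad\text{for every }T\subset[s].
\end{equation}
Suppose that $T$ has $xa$, $ya$ and $za$ elements in $A_0$, $B_0$ and $I_0$ respectively. It suffices to show that $xy+xz+z^2/2\le x+y+z$. We have $xy\le y$. The function $xz+z^2/2-x-z$ is convex in each variable and is non-positive at the four corners of $[0,1]\times[0,\sqrt2]$. This proves~\eqref{eq:balanced}.

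Fix disjoint vertex sets $V_1,\dots,V_s$, each of size $b=\lfloor n/s\rfloor\ge\lfloor d/(4L)\rfloor\ge d^{1-\eps/2}$. For $T\subset[s]$, call a choice of vertices $v_i\in V_i$, $i\in T$, \emph{valid} if $v_iv_j$ is a non-edge of $G(n,p)$ whenever $ij\in F[T]$. Let $X$ count the valid choices for $T=[s]$. Two such choices which agree exactly on the index set $T$ share $|F[T]|$ required non-edges. By~\eqref{eq:balanced} and the inequality $qa\le(1-\eps)L$,
\[
\frac{\Ex X^2}{(\Ex X)^2}\le\sum_{T\subset[s]}b^{-|T|}e^{q|F[T]|}\le\left(1+\frac{d^{1-\eps}}{b}\right)^s\le\exp\left(sd^{-\eps/2}\right).
\]
Let $Y$ be the largest size of a set $T$ which admits a valid choice. By the Cauchy--Schwarz inequality, $\pr{Y=s}=\pr{X>0}\ge\exp(-sd^{-\eps/2})$.

Expose the graph in $s$ steps, revealing in step $i$ the edges from $V_i$ to the earlier sets. Changing the outcome of one step changes $Y$ by at most one. Put $\lambda=\eps/10$. By Azuma's inequality, each of the events $Y\ge\Ex Y+\lambda s$ and $Y\le\Ex Y-\lambda s$ has probability at most $e^{-\lambda^2s/2}$. Since $d^{-\eps/2}<\lambda^2/2$, the first bound forces $\Ex Y>(1-\lambda)s$. The second then shows that whp $Y\ge s-2\lambda s\ge s-0.8\eps u$. A valid choice of this size contains a sparse triple with $|A|=|B|\ge(1-2\eps)u$ and $|I|\ge(\sqrt2-3\eps)u$.
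\end{proof}

To pass to regular graphs we restrict attention to $n/L$ vertices, which hardly changes $u$, and use a standard switching.

\begin{LEMMA}\label{lem:regular}
If $d_0\le d\le n^{1/5}$, then whp $\gnd$ has a sparse triple of weight at least $(\kappa-6\eps)u$.
\end{LEMMA}

\begin{proof}
Fix a set $W$ of $n'=\lfloor n/L\rfloor$ vertices, and let $p'=d/(n-2n'-2d)$. Take a pair $xy$ in $W$, and prescribe which of the other pairs in $W$ are edges. Among the $d$-regular graphs consistent with this prescription, let $\mathcal G_1$ consist of those which contain $xy$, and $\mathcal G_0$ of the rest.

A graph in $\mathcal G_1$ has at least $nd-2n'd-2d^2$ ordered edges $(a,b)$ such that $a,b\notin W$ and $xa$, $yb$ are non-edges. Replacing $xy,ab$ by $xa,yb$ gives a graph in $\mathcal G_0$, and each graph in $\mathcal G_0$ arises in at most $d^2$ ways. Hence $|\mathcal G_1|\le p'|\mathcal G_0|$, and the conditional probability of $xy$ is at most $p'$. Exposing the pairs in $W$ one at a time, we obtain a coupling in which $\gnd[W]\subset G(n',p')$.

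Now $p'=(1+O(1/L))p$ and $n'p'=(1+O(1/L))d/L$. So the value of $u$ which corresponds to $G(n',p')$ is $(1+O(\log L/L))u$. Sparse triples survive the deletion of edges, and the result follows from Lemma~\ref{lem:binomial}.
\end{proof}

\section{Anagrams in random graphs}\label{sec:lower}

Vertices whose color is not repeated lie on no anagram, so we may disregard them. An \emph{$h$-coloring without singletons} is a coloring which uses exactly $h$ colors, each of them at least twice. The lower bound rests on the following deterministic statement.

\begin{THM}\label{thm:containers}
For every $\delta\in(0,1)$ there is a constant $C$ such that for every sufficiently large set $Z$, with $N=|Z|$, there is a family $\mathcal F$ of pairs $(E,\Gamma)$ of graphs on $Z$ with the following properties.
\begin{description}
\item[(C1)] Every $(E,\Gamma)\in\mathcal F$ satisfies $E\subset\Gamma$ and $|E|\le CN$. Each graph $E$ occurs in at most $e^{CN}$ pairs.
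\item[(C2)] If a graph $H$ on $Z$ has an anagram-free $h$-coloring without singletons, then there is a pair $(E,\Gamma)\in\mathcal F$ with $E\subset H\subset\Gamma$ and $|\Gamma|\le h(N-h)+\delta N^2$.
\end{description}
\end{THM}

Let us see how this leads to the constant $\kappa$. A coloring with $n-r$ colors, $h$ of which are repeated, has $N=r+h$ vertices of repeated color. By (C2), the random graph must avoid about $N^2/2-rh=(r^2+h^2)/2$ pairs among these vertices. By (C1), the only significant term in the union bound is the number of vertex sets, which is at most $d^{r+h}$. So we should have $(r^2+h^2)/2\le(r+h)u$, that is,
\[
(r-u)^2+(h-u)^2\le2u^2 ,
\]
and this gives $r\le\kappa u$.

Theorem~\ref{thm:containers} is modelled on the container method~\cite{kw,bms,st}, although we use none of its theorems. We start with a complete graph $\Gamma$. As long as $\Gamma$ has too many edges, we try to build an anagram in $H$ from $O(N)$ edges, each taken from a large, explicitly defined subset of $\Gamma$. The attempt must fail, so $H$ misses one of these subsets, and we delete that subset from $\Gamma$. As in~\cite{kls}, the anagram is made from two disjoint cycles with the same coloring and an edge between them, and the cycles come from P\'osa's rotations.

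We need two more definitions. A pair $(X,Y)$ of disjoint vertex sets is \emph{$(m,\rho)$-dense} in a graph $G$ if $e_G(S,T)\ge\rho|S||T|$ for all $S\subset X$ and $T\subset Y$ with $|S|,|T|\ge m$. It is \emph{$m$-joined} if $e_G(S,T)>0$ for all such $S$ and $T$. By averaging, it is enough to check either condition for $|S|=|T|=m$. Both properties pass to subsets of $X$ and $Y$.

\subsection{Prescribed edges and non-edges}

The following estimate is all that we use about the random graph. It is a sharper form of an estimate from~\cite{kls}, and is proved by the same method.

\begin{LEMMA}\label{lem:prob}
Under the assumptions of Theorem~\ref{thm:general}, let $G$ be either $G(n,p)$, or $\gnd$ with $d\le n^{1/5}$. Let $E$ and $F$ be disjoint sets of pairs from a set of $N\le6u$ vertices. Then
\[
\pr{E\subset G\text{ and }F\cap G=\emptyset}\le e^u(3p)^{|E|}e^{-q|F|}.
\]
\end{LEMMA}

\begin{proof}
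For $G(n,p)$ the probability equals $p^{|E|}e^{-q|F|}$. For $\gnd$ we use the configuration model (see~\cite[Chapter 9]{jlr}). Each vertex is replaced by $d$ points, and a uniformly random perfect matching of the $nd$ points defines a multigraph. Conditioned on being simple, this multigraph is distributed as $\gnd$. In our range of $d$ it is simple with probability $e^{-O(d^2)}$, by~\cite{mw}.

Note that $N\le6nL/d\le n/10$. We may assume that $E$ has maximum degree at most $d$, so that $2|E|\le nd/10$. There are at most $d^{2|E|}$ partial matchings of the points which represent $E$, and each is present with probability at most $(2/(nd))^{|E|}$. Condition on one of them. The other $\nu=nd-2|E|$ points are then matched uniformly at random.

Call a pair of these points \emph{forbidden} if it represents a pair in $F$. Let $g$ be the number of forbidden pairs, and let $g_i\le Nd$ be the number of them at the point $i$. Then $g\ge d^2|F|-2|E|Nd$, so
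\[
g/\nu\ge g/(nd)\ge p|F|-|E|/5 .
\]
A graph with positive degrees $r_1,\dots,r_\nu$ has at most $\prod_i(r_i!)^{1/(2r_i)}$ perfect matchings~\cite{af}. We apply this to the graph of pairs which are not forbidden, where $r_i=\nu-1-g_i\ge\nu/2$. Since $r!\le e\sqrt r\,(r/e)^r$, the number of its perfect matchings is at most
\[
e\sqrt\nu\,\prod_i(r_i/e)^{1/2}\le e\sqrt\nu\,(\nu/e)^{\nu/2}e^{-g/\nu}.
\]
The total number of perfect matchings on $\nu$ points is $(\nu-1)!!\ge(\nu/e)^{\nu/2}$. Hence the probability in the statement is at most
\[
e^{O(d^2)}\sqrt{nd}\,\left(2e^{1/5}p\right)^{|E|}e^{-p|F|}.
\]
The lemma follows, since $2e^{1/5}<3$, $(q-p)|F|\le p^2N^2\le36L^2$ and $u\ge n^{4/5}$.
\end{proof}

\subsection{Two-colored paths in dense graphs}

The quantity $h(N-h)$ comes from a count which is familiar from star colorings (see~\cite{frr}): if the edges between color classes exceed this number, then some path has the color pattern $abab$. We need a robust version of this fact. We start with a standard weak form of the regularity lemma (see, for instance,~\cite{prr}).

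\begin{LEMMA}\label{lem:densepair}
For all $\rho,\eta\in(0,1/4)$ there is a $\mu_0>0$ such that the following holds for large $k$. Every bipartite graph with $k$ vertices on each side and at least $2\rho k^2$ edges contains a $(\lceil\eta M\rceil,\rho)$-dense pair with $M\ge\mu_0k$ vertices on each side.
\end{LEMMA}

\begin{proof}
Choose $\alpha>0$ with $\eta^{-\alpha}\le1+\eta^2/2$. Among the pairs with the same number $M\ge1$ of vertices on each side, take one which maximizes $\sigma M^\alpha$, where $\sigma$ is its edge density. Then $\sigma\ge2\rho$ and $M\ge(2\rho)^{1/\alpha}k$. Put $m=\lceil\eta M\rceil\le M/2$.

By maximality, every subpair with both sides of size $m$ has density at most $(1+\eta^2/2)\sigma$. By averaging, the same is true if both sides have size at least $m$. Suppose that some subpair $(S,T)$ with $|S|=|T|=m$ has density less than $\sigma/2$. Split the two sides into $S$, $T$ and their complements, and put $\lambda=(m/M)^2\ge\eta^2$. Adding up the edges of the four subpairs gives
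\[
1<\lambda/2+(1-\lambda)(1+\eta^2/2)\le1,
\]
which is a contradiction.
\end{proof}

\begin{LEMMA}\label{lem:foursets}
For every $\delta\in(0,1)$ there are $\rho,\mu\in(0,1)$ such that the following holds for large $N$. Let $\Gamma$ be an $N$-vertex graph with $|\Gamma|\ge h(N-h)+\delta N^2$, and take any $h$-coloring of its vertices without singletons. Then there are disjoint sets $X_1,Y_1,X_2,Y_2$ of the same size $M\ge\mu N$ such that
\begin{itemize}
\item $X_1$ and $X_2$ have the same coloring, and so do $Y_1$ and $Y_2$;
\item $(X_1,Y_1)$, $(X_2,Y_1)$ and $(X_2,Y_2)$ are $(m,\rho)$-dense in $\Gamma$, where $m=\lceil\rho M/1000\rceil$.
\end{itemize}
\end{LEMMA}

\begin{proof}
Let $t=\lceil4/\delta\rceil$ and $\rho=\delta/(768t^6)$. Split each color class with more than $2t$ vertices into \emph{blocks} of size between $t$ and $2t$, and regard every other class as one block. The number $\ell$ of blocks satisfies $h\le\ell\le h+N/t$, so $\ell(N-\ell)\le h(N-h)+\delta N^2/4$.

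Call two blocks $S$ and $T$ \emph{linked} if $\Gamma[S,T]$ contains a path with three edges. If they are not linked, then every component of $\Gamma[S,T]$ is a star, possibly a single vertex. There are at least two components, because $|S|,|T|\ge2$. Thus $e_\Gamma(S,T)\le(|S|-1)+(|T|-1)$. Summing, we see that the pairs which are not linked carry at most $(\ell-1)(N-\ell)$ edges. At most $tN\le\delta N^2/4$ edges lie inside blocks. Therefore the linked pairs carry at least $\delta N^2/2$ edges, and there are at least $\delta N^2/(8t^2)$ of them.

Choose at random two disjoint families $\mathcal I$ and $\mathcal J$, each of $k=\lfloor\ell/2\rfloor$ blocks. Independently, choose in each block $S$ a random ordered pair of distinct vertices $v_1(S),v_2(S)$. Join $S\in\mathcal I$ to $T\in\mathcal J$ if
\[
v_1(S)\,v_1(T)\,v_2(S)\,v_2(T)
\]
is a path in $\Gamma$. A linked pair has one block in each family with probability at least $1/3$, and in that case it is joined with probability at least $(2t)^{-4}$. So for some outcome this auxiliary bipartite graph has at least $2\rho N^2\ge2\rho k^2$ edges. In particular $k\ge\sqrt{2\rho}\,N$.

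Apply Lemma~\ref{lem:densepair} to the auxiliary graph with $\eta=\rho/1000$, and let $(\mathcal I',\mathcal J')$ be the resulting pair. The sets $X_i=\{v_i(S):S\in\mathcal I'\}$ and $Y_i=\{v_i(T):T\in\mathcal J'\}$ are as required.
\end{proof}

\subsection{Two expanders on the same vertex set}

A bipartite graph with sides $X$ and $Y$ is an \emph{$m$-expander} if $|X|=|Y|\ge10m$, the pair $(X,Y)$ is $m$-joined, and every set $S$ of at most $m$ vertices from one side has at least $2|S|$ neighbors.

\begin{LEMMA}\label{lem:matching}
Every $m$-expander is connected and has a perfect matching.
\end{LEMMA}

\begin{proof}
Let $E$ be an $m$-expander with sides $X$ and $Y$ of size $k$. Every set of at least $m$ vertices from one side has more than $k-m$ neighbors. If $S$ is the larger side of a component, then $|N_E(S)|\le|S|$, so $|S|>m$. Both sides of the component therefore have more than $k-m\ge k/2$ vertices, and there is only one component.

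Hall's condition clearly holds for $S\subset X$ with $|S|\le m$. If $|S|>m$, then $T=Y\setminus N_E(S)$ has fewer than $m$ vertices and $N_E(T)\subset X\setminus S$. Hence $|T|\le k-|S|$, which means that $|N_E(S)|\ge|S|$.
\end{proof}

It is standard to obtain an expander from a joined pair by deleting sets which do not expand (see, for instance,~\cite{dmmps}). We do this in two graphs at once, while keeping the sides equal.

\begin{LEMMA}\label{lem:cleaning}
Let $|X|=|Y|=M\ge20m$, and suppose that $(X,Y)$ is $m$-joined in each of two graphs $E_1$ and $E_2$. Then there are $X^*\subset X$ and $Y^*\subset Y$ of size $\lceil M/2\rceil$ such that $E_1[X^*,Y^*]$ and $E_2[X^*,Y^*]$ are both $m$-expanders.
\end{LEMMA}

\begin{proof}
We may assume that all edges go between $X$ and $Y$. Fix a set $U$ with $\lceil M/2\rceil$ vertices on each side, and start with $D=\emptyset$. Suppose that some non-empty set $S$ of at most $m$ vertices lies in one side, is disjoint from $D$, and satisfies $|N_{E_i}(S)\cap(U\setminus D)|<2|S|$ for some $i$. Then add $S$ to $D$, and label its vertices by $i$ and by their side. Repeat this for as long as possible.

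We claim that each of the four labels is given to fewer than $m$ vertices. If not, consider the first moment at which the set $T$ of vertices with some label has size at least $m$. Then $|T|<2m$ and $|D|<5m$. In the graph $E_i$ named by this label, $T$ has fewer than $2|T|<4m$ neighbors in $U\setminus D$. So more than $M/2-9m\ge m$ vertices on the opposite side have no neighbor in $T$, although $(X,Y)$ is $m$-joined. This proves the claim.

At the end we have $|D|<4m$. We can therefore choose $X^*\subset X\setminus D$ and $Y^*\subset Y\setminus D$ of size $\lceil M/2\rceil$ whose union contains $U\setminus D$. They have the required expansion because the process has stopped.
\end{proof}

\subsection{Using target sets to close a Hamilton cycle}

Throughout this subsection we fix $\delta\in(0,1)$, take $\rho$ and $\mu$ from Lemma~\ref{lem:foursets}, and put
\[
\gamma=\rho^2/4,\qquad\theta=10^{-7}\rho^4,\qquad\beta=\theta\mu^2/9 .
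\]
Let $\Gamma$ be a graph on a set $Z$ of $N$ vertices, where $N$ is large.

A sparse expander provides quadratically many pairs which would close a longest path into a cycle. In our setting all of these pairs might lie outside $\Gamma$. We deal with this by making two further rotations along edges of $\Gamma$. Related arguments, which combine a sparse expander with a few edges of a host graph, were used for resilience problems by Lee and Sudakov~\cite{ls} and by Montgomery~\cite{montgomery}.

Let $A,B\subset Z$ be disjoint sets of the same size $w$, and let $Q=v_1\dots v_{2w}$ be a Hamilton path of $\Gamma[A,B]$ with $v_1\in A$ and $v_{2w}\in B$. If $v_jv_{2w}$ is an edge of $\Gamma[A,B]$, then the \emph{rotation} of $Q$ at $v_{2w}$ along this edge is the path
\[
v_1\dots v_j\,v_{2w}v_{2w-1}\dots v_{j+1}.
\]
We allow $j=2w-1$, which gives $Q$ itself. Different edges give different new ends $v_{j+1}$. Rotations at $v_1$ are defined symmetrically. We use P\'osa's lemma in the following form.

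\begin{LEMMA}[\cite{posa}]\label{lem:posa}
Let $Q$ be a Hamilton path of a graph $J$, and let $x$ be one of its ends. Consider the paths obtained from $Q$ by sequences of rotations along edges of $J$ which keep the end $x$ fixed. If $S$ is the set of their other ends, then $|N_J(S)|<2|S|$.
\end{LEMMA}

We call a Hamilton path of $\Gamma[A,B]$
\begin{itemize}
\item \emph{$0$-good} if its ends are adjacent in $\Gamma$;
\item \emph{$1$-good} if at least $\gamma w$ rotations at its end in $A$ are $0$-good;
\item \emph{$2$-good} if at least $\gamma w$ rotations at its end in $B$ are $1$-good.
\end{itemize}
For $E\subset\Gamma$, let $R_i(E)$ be the set of pairs $xy$, with $x\in A$ and $y\in B$, which are the ends of an $i$-good path contained in $E$. This set also depends on $\Gamma$, $A$ and $B$. It can only grow when edges are added to $E$.

The \emph{target sets} of $(\Gamma,E)$ are the following subsets of $\Gamma$, taken over all choices of disjoint sets $A,B\subset Z$ of a common size $w$.
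\begin{description}
\item[(T1)] For $1\le m\le N$, an \emph{$m$-hole} is a pair of $m$-sets $S\subset A$ and $T\subset B$ with $e_E(S,T)=0$. Take the set of edges of $\Gamma[A,B]$ which join $S$ to $T$ for at least a $\theta$-fraction of the $m$-holes $(S,T)$.
\item[(T2)] For $i\in\{0,1\}$, take the set of edges $e\in\Gamma[A,B]$ with $|R_i(E+e)|\ge|R_i(E)|+\theta w$.
\item[(T3)] Take the set $R_0(E)$.
\end{description}
There are at most $(N+3)3^N\le4^N$ target sets of $(\Gamma,E)$. Their definition involves no coloring, which matters because there are too many colorings for a union bound.

We say that a graph $H\subset\Gamma$ \emph{pierces} $\Gamma$ if for every $E\subset H$ with $|E|\le4N/\theta$, every target set of $(\Gamma,E)$ of size at least $\beta N^2$ contains an edge of $H$. In the next two lemmas we assume that
\[
H\text{ pierces }\Gamma,\qquad\mu N\le M\le N/4,\qquad m=\lceil\rho M/1000\rceil\le\rho M/900 .
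\]

\begin{LEMMA}\label{lem:joined}
If $(X,Y)$ is $(m,\rho)$-dense in $\Gamma$ and $|X|=|Y|=M$, then $(X,Y)$ is $m$-joined in some graph $E\subset H[X,Y]$ with at most $N/\theta$ edges.
\end{LEMMA}

\begin{proof}
Start with $E=\emptyset$, and consider (T1) for the pair $(X,Y)$. Suppose that there is an $m$-hole. Every $m$-hole is crossed by at least $\rho m^2\ge2\theta M^2$ of the at most $M^2$ edges of $\Gamma[X,Y]$. By averaging, the target set has at least $\theta M^2\ge\beta N^2$ edges. It therefore contains an edge of $H$, and adding this edge to $E$ destroys at least a $\theta$-fraction of the holes. After $j$ steps at most $4^Me^{-\theta j}$ holes remain, so none is left after at most $N/\theta$ steps.
\end{proof}

\begin{LEMMA}\label{lem:hamilton}
Let $(X,Y)$ be $(m,\rho)$-dense in $\Gamma$, with $|X|=|Y|=k=\lceil M/2\rceil$. Suppose that $H$ contains an $m$-expander $E_0$ with sides $X$ and $Y$ and at most $N/\theta$ edges. Then $H[X,Y]$ has a Hamilton cycle.
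\end{LEMMA}

\begin{proof}
By Lemma~\ref{lem:matching}, we can fix a perfect matching of $E_0$. Let $P$ be a longest path in $H[X,Y]$ among those whose vertex set is a union of matching edges. Put $A=V(P)\cap X$ and $B=V(P)\cap Y$. These sets have the same size $w$. Observe that
\begin{equation}\label{eq:maximal}
\text{no end of a Hamilton path of $H[A,B]$ has an $E_0$-neighbor outside $A\cup B$.}
\end{equation}
Indeed, we could otherwise extend that path by this neighbor and its partner in the matching.

It is enough to find a Hamilton cycle in $H[A,B]$. Every vertex of $A\cup B$ is then an end of a Hamilton path of $H[A,B]$, and since $E_0$ is connected, \eqref{eq:maximal} gives $A=X$ and $B=Y$.

Let $E=E_0\cup P$. Apply Lemma~\ref{lem:posa} to any Hamilton path of $J=E[A,B]$, with either end fixed. The resulting set $S$ lies in one side, and $N_{E_0}(S)\subset N_J(S)$ by~\eqref{eq:maximal}. Thus $|N_{E_0}(S)|<2|S|$. As $E_0$ is an $m$-expander, we get $|S|>m$, and so $|N_{E_0}(S)|>k-m$. It follows that
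\[
w>k-m\ge M/3\qquad\text{and}\qquad|S|>(k-m)/2\ge w/3 .
\]
In particular, $m\le\rho w/300$ and $\theta w^2\ge\beta N^2$. Rotating $P$ first at one end and then at the other, we see that at least $w^2/9$ pairs are the ends of a Hamilton path of $J$.

\begin{CLAIM}\label{cl:start}
$|R_2(E)|\ge w^2/10$.
\end{CLAIM}

Since $(A,B)$ is $(m,\rho)$-dense, each side has fewer than $m$ vertices of degree less than $\rho w$ in $\Gamma[A,B]$. We have $w^2/9-2mw\ge w^2/10$. So it suffices to show that a Hamilton path $Q=v_1\dots v_{2w}$ with $v_1\in A$ is $2$-good whenever both its ends have degree at least $\rho w$ in $\Gamma[A,B]$.

Consider the odd indices $j$ with $v_jv_{2w}\in\Gamma$, and the even indices $l<2w$ with $v_1v_l\in\Gamma$. Take a median of the former. At least half of the latter lie on one side of it. Hence we can keep at least $(\rho w-1)/2\ge\rho w/3$ indices of each kind so that either $l<j$ for all the retained indices, or $l>j$ for all of them.

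Let $Q_j$ be the rotation of $Q$ at $v_{2w}$ along $v_jv_{2w}$. Rotating $Q_j$ at $v_1$ along $v_1v_l$ gives a path whose ends are $v_{j+1}$ and the predecessor of $v_l$ on $Q_j$. This predecessor is $v_{l-1}$ in the first case and $v_{l+1}$ in the second, so it does not depend on $j$. Let $A'\subset A$ be the set of these predecessors. Since $|A'|\ge\rho w/3\ge m$, all but fewer than $m$ of the vertices $v_{j+1}$ have at least $\rho|A'|\ge\gamma w$ neighbors in $A'$ in the graph $\Gamma$. For these $j$ the path $Q_j$ is $1$-good. There are at least $\rho w/3-m\ge\gamma w$ of them, which proves Claim~\ref{cl:start}.

\medskip
Put $\sigma_2=1/10$, $\sigma_1=\gamma\sigma_2/4$ and $\sigma_0=\gamma\sigma_1/4$. Note that $\sigma_0=\rho^4/2560\ge2\theta$.

\begin{CLAIM}\label{cl:step}
Let $i\in\{1,2\}$ and $E'\subset\Gamma$. If $|R_i(E')|\ge\sigma_iw^2$ and $|R_{i-1}(E')|<\sigma_{i-1}w^2$, then at least $\theta w^2$ edges $e\in\Gamma[A,B]$ satisfy $|R_{i-1}(E'+e)|\ge|R_{i-1}(E')|+\theta w$.
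\end{CLAIM}

We write the argument for rotations at the end in $B$, which is the case $i=2$. For $i=1$, exchange the roles of $A$ and $B$. Call $x\in A$ \emph{heavy} if it lies in at least $\gamma w/2$ pairs of $R_{i-1}(E')$. There are fewer than $2\sigma_{i-1}w/\gamma=\sigma_iw/2$ heavy vertices. So there are at least $\sigma_iw^2/2$ pairs $xy\in R_i(E')$ in which $x$ is not heavy.

For each such pair, fix an $i$-good path in $E'$ from $x$ to $y$. At least $\gamma w$ edges $yz$ give $(i-1)$-good rotations of this path at $y$, and their new ends $y'$ are distinct. The rotation along $yz$ is contained in $E'+yz$. Since $x$ is not heavy, at least $\gamma w/2$ choices of $z$ satisfy
\[
xy'\in R_{i-1}(E'+yz)\setminus R_{i-1}(E').
\]
This gives at least $\sigma_{i-1}w^3\ge2\theta w^3$ triples $(x,y,z)$. Each of the at most $w^2$ edges $yz$ lies in at most $w$ triples, so at least $\theta w^2$ edges lie in at least $\theta w$ triples. For a fixed edge $yz$, different triples have different vertices $x$, and so they contribute different new pairs. This proves Claim~\ref{cl:step}.

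\medskip
The edges in Claim~\ref{cl:step} form a target set of type (T2), of size at least $\beta N^2$. As long as $|R_1(E)|<\sigma_1w^2$, we can therefore add to $E$ an edge of $H$ which increases $|R_1(E)|$ by at least $\theta w$. After that we do the same for $R_0(E)$, until $|R_0(E)|\ge\sigma_0w^2$. Each of the two stages takes at most $w/\theta$ steps. So at all times $|E|\le N/\theta+N+2w/\theta\le4N/\theta$, as the definition of piercing requires.

Finally, $R_0(E)$ is a target set of type (T3), of size at least $\beta N^2$, so it contains an edge of $H$. This edge joins the ends of a Hamilton path of $H[A,B]$, and gives the required cycle.
\end{proof}

\begin{LEMMA}\label{lem:anagram}
If $H$ pierces $\Gamma$ and $|\Gamma|\ge h(N-h)+\delta N^2$, then every $h$-coloring of $H$ without singletons contains an anagram.
\end{LEMMA}

\begin{proof}
Take $X_1,Y_1,X_2,Y_2$ from Lemma~\ref{lem:foursets}. By Lemma~\ref{lem:joined}, for $i=1,2$ the pair $(X_i,Y_i)$ is $m$-joined in a graph $E_i\subset H[X_i,Y_i]$ with at most $N/\theta$ edges. By the same lemma, $(X_2,Y_1)$ is $m$-joined in $H$.

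Identify $X_1$ with $X_2$, and $Y_1$ with $Y_2$, by color-preserving bijections, and apply Lemma~\ref{lem:cleaning}. Undoing the identification, we get sets $X_i^*\subset X_i$ and $Y_i^*\subset Y_i$ of size $\lceil M/2\rceil$ such that each $E_i[X_i^*,Y_i^*]$ is an $m$-expander, and $X_1^*\cup Y_1^*$ has the same coloring as $X_2^*\cup Y_2^*$.

By Lemma~\ref{lem:hamilton}, $H$ has a cycle $C_i$ with vertex set $X_i^*\cup Y_i^*$. It also has an edge $yx$ with $y\in Y_1^*$ and $x\in X_2^*$. Go through the vertices of $C_1$ ending at $y$, and then through those of $C_2$ starting at $x$. This path is an anagram.
\end{proof}

\subsection{Containers and the union bound}

\begin{proof}[Proof of Theorem~\ref{thm:containers}]
Take $\theta$ and $\beta$ as in the previous subsection. Let $E$ be a graph on $Z$ with at most $4N/(\theta\beta)$ edges. A \emph{move} deletes from the current graph $\Gamma$ a target set of $(\Gamma,E')$, for some $E'\subset E\cap\Gamma$. Put $(E,\Gamma)$ into $\mathcal F$ if $\Gamma$ contains $E$ and can be reached from the complete graph on $Z$ in at most $1/\beta$ moves. Each $E$ occurs in at most $(1+2^{|E|}4^N)^{1/\beta}$ pairs, so (C1) holds for a suitable $C=C(\delta)$.

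Let $H$ be as in (C2), and let $\Gamma_0$ be complete. Suppose that $H\subset\Gamma_j$ and $|\Gamma_j|>h(N-h)+\delta N^2$. By Lemma~\ref{lem:anagram}, $H$ does not pierce $\Gamma_j$. So for some $E_j\subset H$ with $|E_j|\le4N/\theta$, there is a target set of $(\Gamma_j,E_j)$ which has at least $\beta N^2$ edges and is disjoint from $H$. Delete it to obtain $\Gamma_{j+1}\supset H$. This process stops after at most $1/\beta$ steps. The union of the graphs $E_j$ and the last graph $\Gamma_j$ form the required pair.
\end{proof}

For large degrees we pass between the two random graph models by the sandwich theorem. In the range that we need it is due to Gao, Isaev and McKay~\cite{gim}, and we quote the version of Behague, Il'kovi\v{c} and Montgomery. It plays no part in the proof of Theorem~\ref{thm:main}.

\begin{THM}[{\cite[Theorem 1.1]{bim}}]\label{thm:sandwich}
For every $\eta>0$ there is a $K$ such that the following holds for $d\ge K\log n$. There are $p_*$ and $p^*$ between $(1-\eta)d/n$ and $(1+\eta)d/n$, and a coupling in which whp $G(n,p_*)\subset\gnd\subset G(n,p^*)$.
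\end{THM}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
First let $G$ be either $G(n,p)$, or $\gnd$ with $d\le n^{1/5}$. The upper bound follows from Lemma~\ref{lem:triple}, together with Lemmas~\ref{lem:binomial} and~\ref{lem:regular} applied with $\eps/7$.

For the lower bound, put $r=\lceil(\kappa+\eps)u\rceil\le3u$ and $\delta=\eps/200$, and take $C$ from Theorem~\ref{thm:containers}. Suppose that $\piper(G)\le n-r$. Splitting a color class creates no anagram, so $G$ has an anagram-free coloring with exactly $n-r$ colors. Let $h$ be the number of repeated colors, and let $Z$ be the set of vertices which carry them. Then $1\le h\le r$ and $N=|Z|=r+h$, so $u\le N\le6u$.

By (C2), the family $\mathcal F$ belonging to $Z$ has a pair $(E,\Gamma)$ such that $G$ contains $E$ and avoids $F=\binom Z2\setminus\Gamma$, where
\[
|F|\ge\binom N2-rh-\delta N^2\ge\frac{r^2+h^2}2-2\delta N^2\ge\frac{r^2+h^2}2-72\delta u^2 .
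\]
We take a union bound over $h$, $Z$ and all the pairs $(E,\Gamma)$ which satisfy this inequality.

We have $en/u\le d$. For $p\le1/2$ this follows from $u\ge nL/(2d)$, and for $p>1/2$ from $u\to\infty$. So for a given $h$ there are at most $(en/N)^N\le d^N$ sets $Z$. Write $r=xu$ and $h=yu$. Since $qu=L$ and $x-1\ge\sqrt2+\eps$,
\begin{equation}\label{eq:circle}
d^Ne^{-q|F|}\le\exp\left(uL\left(1-\frac{(x-1)^2+(y-1)^2}{2}+72\delta\right)\right)\le e^{-\eps uL}.
\end{equation}
Next, $pN\le6qu=6L$. Summing over the graphs $E$ on $Z$ with at most $CN$ edges, we obtain
\begin{equation}\label{eq:fingerprints}
\sum_E(3p)^{|E|}\le L^{CN}\sum_E\left(\frac{3p}L\right)^{|E|}\le L^{CN}\left(1+\frac{3p}L\right)^{N^2/2}\le L^{CN}e^{9N}.
\end{equation}
Combining Lemma~\ref{lem:prob} with (C1), \eqref{eq:circle} and~\eqref{eq:fingerprints} gives
\[
\pr{\piper(G)\le n-r}\le r\,e^u\left(e^{C+9}L^C\right)^{6u}e^{-\eps uL}\le e^{-\eps uL/2}=o(1),
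\]
provided that $d_0$ is large enough. This proves the lower bound.

It remains to treat $\gnd$ with $d>n^{1/5}$. If $p\le1/2$, apply Theorem~\ref{thm:sandwich} with $\eta$ much smaller than $\eps$. If $p>1/2$, apply it to the complement of $\gnd$, which is a random regular graph of degree $n-1-d=n^{1-o(1)}$. In both cases $\gnd$ lies whp between two binomial random graphs, and for each of them the corresponding value of $u$ is $(1+O(\eta))u$. Neither $\piper$ nor $\td$ decreases when edges are added, so the result follows from the binomial case with $\eps/2$ in place of $\eps$.
\end{proof}

\section{Concluding Remarks}

We have determined asymptotically how many colors can be saved in an anagram-free coloring of a random graph of large degree. To this accuracy, avoiding anagrams costs as much as the far stronger requirement of being centered. It would be interesting to know how large $\td(\gnd)-\piper(\gnd)$ really is. Our argument gives only a weak bound on this difference, mainly because of the loss in Lemma~\ref{lem:densepair}. In particular, is it true that whp
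\[
\piper(\gnd)=n-\left((1+\sqrt2)\log d+O(\log\log d)\right)\frac nd\ ?
\]
The argument also says nothing about small fixed degrees, such as the random cubic graph.

For the extremal problem, Proposition~\ref{prop:degree} and Theorem~\ref{thm:main} show that, as $d\to\infty$,
\[
(1-o(1))\frac{\log d}{d}\le f(d)\le(1+\sqrt2+o(1))\frac{\log d}{d}.
\]
We do not know whether random regular graphs give the correct constant here.

\begin{thebibliography}{99}

\bibitem{af} N. Alon and S. Friedland, The maximum number of perfect matchings in graphs with a given degree sequence, \emph{Electron. J. Combin.} 15 (2008), N13.

\bibitem{aghr} N. Alon, J. Grytczuk, M. Ha\l uszczak and O. Riordan, Nonrepetitive colorings of graphs, \emph{Random Structures Algorithms} 21 (2002), 336--346.

\bibitem{assw} M. Axenovich, J.-S. Sereni, R. Snyder and L. Weber, Bipartite independence number in graphs with bounded maximum degree, arXiv:2002.10930.

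\bibitem{bms} J. Balogh, R. Morris and W. Samotij, Independent sets in hypergraphs, \emph{J. Amer. Math. Soc.} 28 (2015), 669--709.

\bibitem{bcdm} S. Bazarghani, P. Carmi, V. Dujmovi\'c and P. Morin, $2\times n$ grids have unbounded anagram-free chromatic number, arXiv:2105.01916.

\bibitem{bim} N. Behague, D. Il'kovi\v{c} and R. Montgomery, A proof of the Kim--Vu sandwich conjecture, arXiv:2510.20765.

\bibitem{cdm} P. Carmi, V. Dujmovi\'c and P. Morin, Anagram-free chromatic number is not pathwidth-bounded, \emph{Proc. WG 2018}, Lecture Notes in Comput. Sci. 11159, 91--99.

\bibitem{dmmps} N. Dragani\'c, R. Montgomery, D. Munh\'a Correia, A. Pokrovskiy and B. Sudakov, Hamiltonicity of expanders: optimal bounds and applications, arXiv:2402.06603.

\bibitem{ep} A. Eide and P. Pra\l at, Linear colouring of binomial random graphs, arXiv:2311.08560.

\bibitem{frr} G. Fertin, A. Raspaud and B. Reed, Star coloring of graphs, \emph{J. Graph Theory} 47 (2004), 163--182.

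\bibitem{frieze} A. Frieze, On the independence number of random graphs, \emph{Discrete Math.} 81 (1990), 171--175.

\bibitem{fl} A. Frieze and T. \L uczak, On the independence and chromatic numbers of random regular graphs, \emph{J. Combin. Theory Ser. B} 54 (1992), 123--132.

\bibitem{gim} P. Gao, M. Isaev and B. McKay, Kim--Vu's sandwich conjecture is true for $d\gg\log^4n$, arXiv:2011.09449.

\bibitem{jlr} S. Janson, T. \L uczak and A. Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{kls} N. Kam\v{c}ev, T. \L uczak and B. Sudakov, Anagram-free colourings of graphs, \emph{Combin. Probab. Comput.} 27 (2018), 623--642. Our references are to the version arXiv:1606.09062.

\bibitem{keranen} V. Ker\"anen, Abelian squares are avoidable on 4 letters, \emph{Proc. ICALP 1992}, Lecture Notes in Comput. Sci. 623, 41--52.

\bibitem{kw} D. Kleitman and K. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

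\bibitem{kops} J. Kun, M. O'Brien, M. Pilipczuk and B. Sullivan, Polynomial treedepth bounds in linear colorings, \emph{Algorithmica} 83 (2021), 361--386.

\bibitem{ls} C. Lee and B. Sudakov, Dirac's theorem for random graphs, \emph{Random Structures Algorithms} 41 (2012), 293--305.

\bibitem{mw} B. McKay and N. Wormald, Asymptotic enumeration by degree sequence of graphs with degrees $o(n^{1/2})$, \emph{Combinatorica} 11 (1991), 369--382.

\bibitem{montgomery} R. Montgomery, Hamiltonicity in random graphs is born resilient, \emph{J. Combin. Theory Ser. B} 139 (2019), 316--341.

\bibitem{prr} Y. Peng, V. R\"odl and A. Ruci\'nski, Holes in graphs, \emph{Electron. J. Combin.} 9 (2002), R1.

\bibitem{ps} G. Perarnau and O. Serra, On the tree-depth of random graphs, arXiv:1104.2132.

\bibitem{posa} L. P\'osa, Hamiltonian circuits in random graphs, \emph{Discrete Math.} 14 (1976), 359--364.

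\bibitem{st} D. Saxton and A. Thomason, Hypergraph containers, \emph{Invent. Math.} 201 (2015), 925--992.

\bibitem{thue} A. Thue, \"Uber unendliche Zeichenreihen, \emph{Norske Vid. Selsk. Skr. I Mat. Nat. Kl. Christiania} 7 (1906), 1--22.

\bibitem{ww} T. Wilson and D. Wood, Anagram-free graph colouring, \emph{Electron. J. Combin.} 25 (2018), P2.20.

\end{thebibliography}

\end{document}
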